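# A first-order aggregation transition in collective foraging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foragers that are rewarded only for finding targets, and that see only one another, can learn to aggregate. The evidence so far is numerical, supported by a single-walker model with an adjustable length, and it indicates a crossover. Here we analyse the interacting many-agent model itself and prove that, in a dilute limit, the onset is a discontinuous transition. Under the learned rule, the efficiency jumps by a power of the density at the visual range $\kappa^{-1}\ln(1/\rho_a)$, and the population condenses onto the targets at $\kappa^{-1}\ln(1/\rho)$. Here $\rho_a$ and $\rho$ are the agent and target densities, and $\kappa$ depends only on the angle of the vision cone. Above the first threshold, no policy guided by rewards and tags has a better efficiency exponent, whatever its memory. Above the second, every policy that does as well must aggregate. The dispersed state nevertheless survives for longer than any power of the box size.

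## Introduction

Most models of collective motion put the social drive into the rules, so that agents align with or approach their neighbours [1,2]. Muñoz-Gil et al. [3] recently showed by simulation that aggregation needs no such drive. Their reinforcement learners are rewarded only for collecting invisible targets. At large visual range they learn to keep going when a recently rewarded agent is in view and to turn otherwise. Their efficiency then rises abruptly and they cluster. Ref. [3] identifies the onset as a crossover and observes coexisting dispersed and aggregated runs near it. It explains the onset by comparing the first-passage times of two idealized walkers, with a reactive length chosen to match the data.

That explanation takes the social cue as given. Yet the cue is produced by the agents who follow it, since a target is signalled only while somebody keeps collecting it. When can a group sustain its own signal, and could a better policy avoid aggregating?

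Earlier work addresses parts of these questions. The benefit of signals from successful foragers has been studied in continuum and agent-based models [4,5], and compartment models of ant recruitment are known to be bistable [6]. Vision cones can hold groups of active particles together [7]. Localization transitions occur for a single walker with memory [8] and for two particles with intermittent sensing [9]. We know of no rigorous analysis of the many-agent dynamics of Ref. [3], and of no bound on what its policies can achieve.

Here we provide both. We find the efficiency exponent of the learned rule on both sides of an explicit threshold, prove a matching bound for policies with arbitrary memory, and establish the coexistence of two long-lived states. The proofs use no mean-field approximation and no fitted parameter.

## Methods

We use the model of Ref. [3]. There are $N_a$ agents and $N_t$ targets of radius $r$ in a periodic square of side $L$. At each time an agent either *continues* or *turns* to a uniformly random heading, which it does not observe, and then advances by one unit. It collects an available target if its step passes within $r$ of the centre. It is then *tagged* for $\tau_R\ge1$ time steps, starting at once. The target becomes available again $\tau\ge1$ steps later. Depletion affects only the collector in the *cooperative* scenario and all agents in the *competitive* one. We treat the cooperative scenario unless stated otherwise.

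An agent sees a cone of range $r_v$ and half-width $\theta\le\pi/3$ around its heading; Ref. [3] uses $\theta=\pi/8$. It perceives $v=2$ if the cone contains a tagged agent, $v=1$ if it contains only untagged agents, and $v=0$ if it is empty. Initially nobody is tagged. We call a target *lit* while some agent is tagged for collecting it, and *dark* otherwise.

**The dilute limit.** The targets sit at $L\zeta_1,\dots,L\zeta_{N_t}$, for fixed distinct points $\zeta_j$ of the unit torus, such as a uniform random sample. With $\rho=N_t/L^2$ and $\rho_a=N_a/L^2$, we let $L\to\infty$ and take

$$N_a=\rho^{-\nu+o(1)},\qquad r_v=\alpha\ln(1/\rho),\qquad 0<\nu<1,\quad \alpha>0. \tag{1}$$

All other parameters are fixed. The efficiency $\eta$ is the long-time average of the expected reward per agent and step. The time limit is taken first, and our bounds hold for both its upper and lower limits.

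**Policies.** The *follow policy* continues if $v=2$ and turns otherwise. It is the deterministic form of the collective strategy learned in Ref. [3].

A policy is *tag-guided* if its action is any function, possibly random, of the time, the agent's own past actions and rewards, and the times at which it has seen $v=2$. We also require that it never fly straight for more than $L$ steps, which excludes orbits that wind repeatedly around the box. Subject to this cap, the class contains all blind searches and all policies of Ref. [3] that treat $v=0$ and $v=1$ alike.

## Results

**A bound on the efficiency.** One constant governs all our results. Define

$$F(k,\theta)=\frac1\pi\int_\theta^\pi e^{-k\cos\varphi}\,d\varphi,\qquad F(\kappa,\theta)=1,\quad \kappa>0. \tag{2}$$

The root $\kappa$ is unique because $F$ is convex in $k$, starts below one and diverges. For $\theta=\pi/8$ it is $\kappa\approx0.539$.

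The integral runs over the headings from which a lit target is not seen. An agent escapes through a long sequence of such headings, because a single sighting sends it back. The mechanism resembles stochastic resetting [10], and it makes escape from visual range exponentially rare, at a rate of about $e^{-\kappa r_v}$. Memory cannot improve this exponent. Write $x_+=\max(x,0)$.

**Theorem 1.** *Whatever the other agents do, a tag-guided agent has efficiency at most $\rho^{(1-\kappa\alpha)_+-o(1)}$, uniformly over policies. The same bound holds for the fraction of time it spends within any fixed distance of a target.*

Letting $\alpha\to0$ shows that no blind policy in this class exceeds $\rho^{1-o(1)}$, in line with the known scaling of Lévy searches [11]. Up to subpolynomial factors, vision can improve on this by at most $e^{\kappa r_v}$.

**Ignition and condensation.** Whether this gain is realized depends on the size of the population.

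**Theorem 2.** *Let all agents use the follow policy, from any initial positions and headings.*

*(i) If $\kappa\alpha<1-\nu$, the targets are lit for a vanishing fraction of time and $\eta=\rho^{1+o(1)}$. The upper bound on $\eta$ holds for all policies that turn whenever $v\ne2$.*

*(ii) If $\kappa\alpha>1-\nu$, all targets are lit for a fraction of time tending to one, and $\eta=\rho^{(1-\kappa\alpha)_++o(1)}$.*

*(iii) If $\kappa\alpha>1$, then $\eta$ is bounded away from zero. For each $k<\kappa$ there is a $C$ such that, for every fixed $y$, the mean fraction of agents farther than $y$ from all targets is at most $Ce^{-ky}+o(1)$.*

To leading order there are therefore two thresholds,

$$r_v^*=\frac1\kappa\ln\frac1{\rho_a},\qquad r_v^{**}=\frac1\kappa\ln\frac1\rho . \tag{3}$$

| Visual range | Efficiency | State |
|---|---|---|
| $r_v<r_v^*$ | $\rho^{1+o(1)}$ | Targets almost always dark |
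| $r_v^*<r_v<r_v^{**}$ | $\rho^{1+o(1)}e^{\kappa r_v}$ | Self-sustained clusters |
| $r_v>r_v^{**}$ | Order one | Almost all agents at the targets |

At the *ignition* threshold $r_v^*$, the exponent $\ln\eta/\ln\rho$ jumps from $1$ to $\nu$. This is the sense in which the transition is first order. Informally, a lit target receives agents at rate $\rho_a$ and holds each for a time $e^{\kappa r_v}$. It can stay lit only if the product is large.

Above $r_v^*$ the follow policy attains the exponent of Theorem 1. The *condensation* threshold $r_v^{**}$ is sharp for the whole tag-guided class: below it, no such policy keeps a finite fraction of the agents near the targets.

For competitive depletion with $\tau\le\tau_R$, the upper bound in (i) and all statements about lighting and positions remain true. Above $r_v^*$ the efficiency then equals the resource limit, $(1-o(1))N_t/(\tau N_a)$.

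**Efficient foraging forces aggregation.** Let $g$ be the mean number of ordered pairs of agents within distance $2(r+1)$, divided by its Poisson value $4\pi(r+1)^2N_a^2/L^2$. If $n_j$ agents collect target $j$ in one step, they form $n_j(n_j-1)$ such pairs. The mean of $\sum_jn_j$ is $N_a\eta$. The Cauchy–Schwarz and Jensen inequalities therefore give

$$g\ \ge\ \frac{\eta\,(\eta-N_t/N_a)}{4\pi(r+1)^2\rho}. \tag{4}$$

This holds for *all* policies, including those that respond to untagged agents. Combined with Theorem 2, it shows that any population at least as efficient as the followers has $g\to\infty$ when $\kappa\alpha>\max(1/2,1-\nu)$. When $\kappa\alpha>1$, it has $g$ of order $1/\rho$, the largest order possible.

Condensation also shows in the Clark–Evans index $R$ [12] used in Ref. [3], which is $2\sqrt{\rho_a}$ times the mean nearest-neighbour distance. Let $f$ be the fraction of agents farther than $y$ from all targets. All but $fN_a+N_t$ agents have a neighbour within $2y$. The squared nearest-neighbour distances sum to at most $CL^2$, because discs of half those radii are disjoint. By Cauchy–Schwarz,

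$$R\le4y\sqrt{\rho_a}+C\sqrt{f+N_t/N_a}. \tag{5}$$

Taking $L\to\infty$ and then $y\to\infty$, the time average of $R$ tends to zero in regime (iii).

**Coexistence of two states.** Above threshold, the population still has to create its first cluster.

**Theorem 3.** *Let all agents use the follow policy, with $\kappa\alpha>1-\nu$. The following hold with probability tending to one.*

*(a) Start from independent uniform positions. For every $A$ there is a constant $K$ such that, at all times up to $L^A$, fewer than $K$ agents are within $r_v$ of a target.*

*(b) From any start, a period during which all targets are lit begins within $\exp(C\ln^3L)$ steps and lasts at least $\exp(L^c)$ steps, for some constants $C,c>0$.*

The same policy thus supports two states that outlive every power of $L$, and the aggregated one dominates the long-time average. This is a rigorous counterpart of the bimodality observed in Ref. [3].

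## Discussion

We have shown that the aggregation found in Ref. [3] becomes a discontinuous transition in the dilute limit. Three features emerge that a single-walker description does not contain. The onset is set by the density of agents. The efficiency gain is exponential in the visual range. Finally, the efficiency jump and the condensation of the whole population occur at different ranges, which merge to leading order as $\nu\to0$. None of this contradicts the finite transition width measured in Ref. [3], because that analysis keeps both densities fixed.

The results are asymptotic, with a fixed number of targets and many agents per target. For the main simulations of Ref. [3], with $\rho_a=0.02$ and $\rho=0.04$, the two expressions in Eq. (3) give $7.3$ and $6.0$, while the observed onset is near $6$. This is not a test of the theory. Those simulations have fewer agents than targets, and their onset rises with the target density, which Eq. (3) does not capture.

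Three questions remain open. We have not excluded that a tag-guided policy which sometimes continues without a cue ignites below $r_v^*$. Theorem 1 does not cover agents that use untagged neighbours as relays. We also do not address the convergence of learning. Theorem 3(a) suggests an obstacle here, since in very dilute systems followers that start dispersed will not form a large cluster within an episode of polynomial length.

## Appendix A: Reduction to controlled walkers

Throughout, $L$ is large, durations are rounded to integers, and $c,C$ are positive constants independent of $L$ that may change from line to line.

### 1. Setup

Let $d(x)$ be the distance to the nearest target, and $B(z,y)$ the disc of radius $y$ around $z$. Choose $\delta$ so that the targets and their periodic images are at least $8\delta L$ apart. Put

$$a=r+\tau_R,\qquad b=r_v+2a,\qquad Z=\{x:d(x)\le b\}.$$

Note that $b$ is of order $\ln L$. A tagged agent is within $a$ of the target it collected, so outside $Z$ nobody can collect a target or see a tag.

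A *flight* is the straight path between two turns. Suppose it has length $\ell$ and starts at distance $d$ from a target, at angle $\varphi$ to the direction of that target. Its final distance $d'$ from the target obeys

$$d'\ge d-\ell\cos\varphi,\qquad\text{and}\qquad d'\le d-\cos\varphi+\frac1{2(d-1)}\ \text{ if }\ell=1<d. \tag{A1}$$

For the nearest target, call a heading *inward* if $\varphi\le\theta$. Call it *outward* if $\varphi\ge2\pi/3$ and its ray of length $L$ stays at least $\sqrt L$ from all other targets and images. Boundedly many of these are within reach, each at distance at least $4\delta L$. A turn is therefore outward with probability at least $1/4$. An outward flight of length $\ell\le L$ ends at distance at least $\min(d+\ell/2,\sqrt L)$ from all targets.

We replace the influence of the other agents by a *controller*, who knows the past and chooses between continuing and turning. It is subject to one or both of two rules.

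- **Rule 1.** The walker may continue only if its cone meets a disc $B(z,a)$ around a target $z$.
- **Rule 2.** The walker must continue if its cone contains such a disc.

A follower always obeys Rule 1. It obeys Rule 2 whenever all targets are lit.

Rule 1 has three consequences. Outside $Z$ the walker performs the *free walk*, which turns at every step. A flight in progress with heading $e$ ends within $d+a+1$ steps, since continuing requires $(x-z)\cdot e\le a$. Finally, by (A1) there is a constant $d_1>a+1$ such that, for $d\ge d_1$, continuing requires $\varphi\le5\pi/12$, and every continuing or inward step reduces $d$ by at least $1/5$.

We will also use a counting fact. Suppose time is cut into successive attempts, each lasting at least $S$ steps with conditional probability at least $p$. At most $t/S+1$ such long attempts begin by time $t$, so

$$\mathbb E[\text{number of attempts begun by time }t]\le(t/S+1)/p. \tag{A2}$$

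### 2. Decoupling the agents

**Lemma 1.** *Suppose every agent obeys a given set of rules. Let $A_i$ be an event that depends on the path of agent $i$ over a finite time. Let $p_i$ and $q_i$ be its smallest and largest probabilities over controllers obeying those rules. For every set $I$ of agents and every $s\ge0$,*

$$\prod_{i\in I}p_i\le\mathbb P\Big(\bigcap_{i\in I}A_i\Big)\le\prod_{i\in I}q_i,\qquad \mathbb E\,e^{-s\sum_{i\in I}1_{A_i}}\le\prod_{i\in I}\big(1-(1-e^{-s})p_i\big).$$

*Proof.* Let $f_i\ge0$ be a bounded function of path $i$. Let $G_i(t)$ be its largest conditional expectation over controllers, given that path up to time $t$. This is defined by backward induction over the allowed actions. Given the whole past and the chosen actions, the new headings of different agents are independent. Hence $\prod_iG_i(t)$ is a supermartingale. With smallest expectations in place of largest, it is a submartingale. Take $f_i=1_{A_i}$ or $f_i=e^{-s1_{A_i}}$. ∎

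The usual binomial tail bounds follow. If all $p_i\ge p$, fewer than $|I|p/2$ events occur with probability at most $e^{-|I|p/8}$. If all $q_i\le q$, at least $K$ occur with probability at most $(|I|q)^K$.

### 3. Free and steered motion

The next lemma uses standard methods for planar walks [13].

**Lemma 2.** *(a) There is a constant $C_0$ with the following property. If $\Lambda\le L$ and fixed lengths satisfy $\sum_i\min(\ell_i/\Lambda,1)^2\ge C_0$, then the endpoint of flights with these lengths and independent uniform headings has density at most $C/\Lambda^2$. In particular, the free walk has density at most $C/L^2$ after $L^2/5$ or more steps.*

*(b) From any point outside $Z$, with probability at least $c(\ln L)^{-2}$, the free walk avoids $Z$ for $L^2$ steps and ends in $G=\{d\ge\delta L\}$.*

*(c) From any point outside $Z$, for each target $z$ and each $s\in[3L^2,6L^2]$, the free walk first enters $Z$ at step $s$, and does so in $B(z,b)$, with probability at least $cL^{-2}(\ln L)^{-4}$.*

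*Proof.* (a) A flight has Fourier coefficients $J_0(\ell|q|)$. We have $|J_0(x)|\le(1+x^2)^{-\gamma_0}$ for some $\gamma_0>0$. This follows from the expansion at zero, the bound $|J_0|<1$ elsewhere, and the $x^{-1/2}$ decay. By concavity,

$$\ln(1+\ell^2|q|^2)\ge\min(\ell/\Lambda,1)^2\ln(1+\Lambda^2|q|^2).$$

With $C_0=2/\gamma_0$, the density is at most $L^{-2}\sum_q(1+\Lambda^2|q|^2)^{-2}\le C/\Lambda^2$, where $q$ runs over $(2\pi/L)\mathbb Z^2$.

(b) One outward step gives $d\ge b+1/2$. If $d<2\delta L$, stop the walk when it leaves $b<d<2\delta L$. Until then, $\ln d(X_t)$ and $d(X_t)^2-t$ are martingales. The first shows that the outer exit has probability $u\ge c/(b\ln L)$. The second bounds the mean exit time by $u(2\delta L+1)^2\le uL^2/4$. By Markov's inequality, the outer exit occurs before time $L^2$ with probability at least $u/2$. By Donsker's theorem, the walk then stays within $\delta L$ of its position for $L^2$ steps with probability at least $c$.

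(c) Let $P_n$ be the free transition density, and $P_n^Z$ the density killed on entering $Z$. Both are symmetric. Take $w,w'\in G$ and $L^2/2\le n\le4L^2$. The local limit theorem for densities [14] gives $P_n(w,w')\ge c/L^2$. Split the path at time $n/2$ and use (a) and symmetry to get

$$P_n(w,w')-P_n^Z(w,w')\le\frac C{L^2}\max_{x\in G}\mathbb P_x(\text{enter }Z\text{ within }4L^2\text{ steps}).$$

The maximum tends to zero by Donsker's theorem, since planar Brownian motion does not hit points. Thus $P_n^Z(w,w')\ge c/L^2$. Attach an initial and a time-reversed final segment from (b). This gives $P^Z_{s-1}(x,y)\ge cL^{-2}(\ln L)^{-4}$ for $x,y\notin Z$. Integrate over $b<|y-z|<b+1/2$, from where the next step enters $B(z,b)$ with probability at least $c$. ∎

A step is a *fresh pass* through $z$ if it comes within $r$ of $z$ and none of the previous $\tau$ steps does. In the cooperative scenario it is a collection. In the competitive scenario with $\tau\le\tau_R$, the target is either collected at that step or was collected fewer than $\tau$ steps earlier. In both scenarios the target is lit.

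**Lemma 3.** *Under Rule 1, the following hold for every controller.*

*(a) From distance $d\le b$, the distance after $n$ steps is at most $\max(d-n/5,d_1+1)$ with probability at least $(\theta/\pi)^n$.*

*(b) For each $D$ there is an $m_0(D)$ such that, for every $m\ge m_0(D)$, a walker starting in $B(z,D)$ makes a fresh pass through $z$ at step $m$ with probability at least $c(D,m)>0$.*

*Proof.* For (a), require every turn to be inward.

For (b), we prescribe an ideal heading at each turn, in three stages.

1. Head directly away from $z$. After boundedly many steps the walker is receding at a distance of at least $d_1$, so it must turn.
2. A heading with $\varphi\ge\pi/2$ can now raise $t+d(X_t)$ by any amount in $[3/2,2]$, and it forces another turn. For $m$ large enough, $\tau$ or more such steps bring $t+d(X_t)$ to $m+r-1/2$.
3. Head directly towards $z$. Whether the walker turns or continues, it enters the target in the middle of step $m$.

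There are at most $m$ turns. The conclusion therefore survives errors in each heading up to a positive angle that depends only on $D$, $m$ and the fixed parameters. ∎

## Appendix B: The bound for tag-guided policies

Call a step *silent* if neither the step nor the cone at its end meets a disc $B(z,a)$. A silent step brings no reward and no tag into view, whatever the other agents do. Steps ending outside $Z$ are silent.

Condition on the agent's private randomness. At any turn, its history then fixes a *schedule* $\ell_1,\ell_2,\ldots\le L$. These are the lengths of the flights it will make for as long as all steps are silent. Their headings are independent and uniform.

### 1. Leaving visual range

**Lemma 4.** *For $k>\kappa$ there is a constant $d_0$ with the following property. From a turn with $d\ge d_0+1$, under any schedule, the agent reaches a turn with $d\ge b+1$ through at most $Cb$ silent flights with probability at least $ce^{-kr_v}$.*

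*Proof.* Choose $d_0$ so that $\theta'=\theta+\arcsin(a/d_0)$ satisfies $\theta'<\pi/2$ and $F(k,\theta')\ge1$. Choose $\ell_0$ with $e^{k\ell_0/2}\ge4$.

For $d_0<d<b+1$, *accept* a flight if $\ell\le\ell_0$ and $\varphi>\theta'$, or if $\ell>\ell_0$ and it is outward. Accepted flights are silent. Indeed, the infinite cone at the starting point misses the nearest disc and contains all later cones, and the other discs remain out of range. Put

$$\psi(d)=\big(e^{k\min(d,\,b+1+\ell_0)}-e^{kd_0}\big)_+ .$$

Convexity and $F(0,\theta')<1$ give $F(k\ell,\theta')\ge1$ for all $\ell\ge1$. For $\ell\le\ell_0$, (A1) therefore gives

$$\mathbb E[\psi(d');\text{accepted}]\ge e^{kd}F(k\ell,\theta')-e^{kd_0}\ge\psi(d).$$

For $\ell>\ell_0$, an outward flight has probability at least $1/4$ and multiplies $\psi$ by at least four. The same inequality follows.

Set $\psi$ to zero at the first rejection, and stop when $d$ leaves $(d_0,b+1)$. This defines a bounded submartingale. Each flight is rejected with probability at least $\theta/\pi$, so the process stops almost surely. Optional stopping gives the upper exit a probability of at least $\psi(d_0+1)/\max\psi\ge ce^{-kr_v}$. The probability of more than $Cb$ consecutive acceptances is at most $(1-\theta/\pi)^{Cb}$, which is negligible for large $C$. ∎

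From any turn, a fixed number $n_0$ of outward flights gives $d\ge d_0+1$, with probability at least $4^{-n_0}$. Under Rule 1 a silent step forces a turn, so the schedule is $\ell_i\equiv1$. Repeating the attempt shows that, for every controller and every $k>\kappa$,

$$\mathbb P(\text{remain in }Z\text{ for }n\text{ steps})\le\exp\!\big(-ce^{-kr_v}\lfloor n/(Cb)\rfloor\big). \tag{B1}$$

### 2. Staying away

**Lemma 5.** *Fix a small $\varepsilon>0$ and put $S=L^{2-3\varepsilon}$. From a turn with $d\ge b+1$, under any schedule, the next $S$ steps are silent with probability at least $(\ln L)^{-C}$.*

*Proof.* Let $u$ be a smooth function on the unit torus with the points $\zeta_j$ removed, equal to $\ln|\xi-\zeta_j|$ within $2\delta$ of $\zeta_j$. Put

$$\Phi(x)=[\ln(L/b)+u(x/L)]_+ .$$

Then $\Phi=[\ln(d/b)]_+$ for $d\le2\delta L$, and $\Phi\le C\ln L$ everywhere. With $\Lambda=L^{1-\varepsilon}$, we claim that a flight from $x$ to $x'$ satisfies

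$$\mathbb E[\Phi(x');\text{silent}]\ge\begin{cases}\Phi(x)-C\ell^2/L^2,&\ell<\Lambda,\\ c\,\Phi(x)/\ln L,&\ell\ge\Lambda.\end{cases} \tag{B2}$$

This is trivial for $d\le b$, so assume $d>b$. If $\ell\ge\Lambda$, an outward flight is silent and ends with $\Phi\ge\ln2$, which proves the second case. If $\ell<\Lambda$ and $d\ge\delta L$, the flight is silent and Taylor's formula proves the first case.

There remains $\ell<\Lambda$ with $b<d<\delta L$. A non-silent flight enters $B(z,b)$, which has probability at most $b/d$. Its line passes $z$ at a distance

$$h\le r_v\sin\theta+a\le\tfrac{\sqrt3}2\,b.$$

Since $\sin\varphi=h/d$, we have $\varphi\le\pi/3$. The point at arc length $d$ along the ray is then at distance $h/\cos(\varphi/2)\le b$ from $z$. By convexity of the disc, the flight ends within $b+(\ell-d)_+$ of $z$. Non-silent flights thus contribute at most

$$\frac bd\ln\Big(1+\frac{(\ell-d)_+}b\Big)\le\ln\Big(1+\frac{(\ell-d)_+}d\Big)=\ln\frac{\max(d,\ell)}d$$

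to $\mathbb E\,\Phi(x')$. The mean of the logarithm over a circle gives $\mathbb E\,\Phi(x')\ge\ln[\max(d,\ell)/b]$. Subtracting proves (B2).

Let $n$ be the first index with $\sum_{i\le n}\min(\ell_i/\Lambda,1)^2\ge C_0$. At most $C_0+1$ of these flights have $\ell_i\ge\Lambda$, and the others have $\sum\ell_i^2\le(C_0+1)\Lambda^2$. Initially $\Phi\ge c/\ln L$. Iterating (B2) and using $\Phi\le C\ln L$, all $n$ flights are silent with probability at least $(\ln L)^{-C}$.

By Lemma 2(a), the walk that follows the schedule unconditionally has density at most $C/\Lambda^2$ at all later times. It therefore visits $Z$ during the next $S$ steps with probability at most $CSb^2/\Lambda^2=Cb^2L^{-\varepsilon}$. This is negligible compared with $(\ln L)^{-C}$. ∎

### 3. Proof of Theorem 1

Cut the trajectory into attempts. Each starts at a turn, contains $n_0$ flights, and then runs to the end of the next non-silent flight. A flight of length at most $L$ meets boundedly many discs. Hence at most $C$ steps of an attempt meet a disc $B(z,a)$.

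By Lemmas 4 and 5, each attempt lasts at least $S$ steps with conditional probability at least $e^{-kr_v}(\ln L)^{-C}$. By (A2), the long-time fraction of steps that meet a disc is at most

$$e^{kr_v}(\ln L)^CL^{-2+3\varepsilon}.$$

Let $k\downarrow\kappa$ and $\varepsilon\downarrow0$, and use also $\eta\le1$. The argument is unchanged if $a$ is replaced by a larger constant, which gives the statement about fixed distances. ∎

## Appendix C: Above the threshold

### 1. Confinement by a lit target

The following is an exponential drift argument of the type developed in Ref. [15].

**Lemma 6.** *For $0<k<\kappa$ there is a $\gamma<1$ such that, under Rules 1 and 2, a walker starting at distance $D_0$ from $z$ satisfies*

$$\mathbb P(|X_t-z|\ge y)\le Ce^{-ky}\big(1+\gamma^te^{kD_0}\big)+Ce^{-kr_v}\big(t+e^{kD_0}\big).$$

*Proof.* We may assume $D_0\le r_v-a$. Let $j$ be the number of consecutive continuing steps that Rule 2 forces from the current position and heading. For an integer $m$, put

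$$U=\exp\big[kd-\tfrac k{10}\min(j,m)\big].$$

Since $F(k,\theta)<1$, we can choose a small $\beta>0$, then a large $m$, and then a large $d_2\ge d_1$ such that

$$F(k,\theta-\beta)\,e^{k/(2d_2-2)}+e^{k-km/10}<1 .$$

Enlarge $d_2$ so that a turn with $\varphi\le\theta-\beta$ from $d_2\le d\le r_v-a$ leads to $j\ge m$. This is possible because the angle changes by $O(m/d)$ over the next $m+1$ steps, while the disc subtends an angle $O(a/d)$.

Suppose $d_2\le d\le r_v-a$. A continuing step lowers $d$ by at least $1/5$ and $j$ by at most one. It thus multiplies $U$ by at most $e^{-k/10}$. A turn can occur only when $j=0$. By (A1), it multiplies $U$ on average by at most the left side of the last display. For $d<d_2$, the next value of $U$ is bounded by a constant. Hence

$$\mathbb E[U_{t+1}\mid\text{past}]\le\gamma U_t+C$$

before the first time $\sigma$ at which $d>r_v-a$.

It follows that $u_t=\mathbb E[U_t;\sigma\ge t]\le\gamma^te^{kD_0}+C$. Since $U\ge ce^{kd}$,

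$$\mathbb P(\sigma=t)\le Ce^{-kr_v}u_t,\qquad \mathbb P(|X_t-z|\ge y,\ \sigma\ge t)\le Ce^{-ky}u_t .$$

Sum the first bound over time and add the second. ∎

### 2. The assisted process

Assume $\kappa\alpha>1-\nu$. Choose $0<k_-<k<\kappa<k_+$ and put

$$H=e^{k_-r_v},\qquad p=\frac{H}{\max(L^2,e^{k_+r_v})\,(\ln L)^{6}} .$$

As $k_\pm\to\kappa$, the exponent of $p$ in powers of $\rho$ tends to $(1-\kappa\alpha)_+<\nu$. We take $k_\pm$ close enough to $\kappa$ that $N_ap\ge L^{2\omega}$ for some $\omega>0$.

Let $t_1=5L^2$ and $t_0=t_1+m_0(d_1+1)$. In the *assisted process*, the agents use the follow policy but are also forced to obey Rule 2 from time $t_0$ on. When driven by the same random angles, the true and assisted processes coincide up to and including the first time $t\ge t_0$ at which a target is dark.

**Lemma 7.** *The following hold from any state.*

*(a) For every controller obeying Rule 1 throughout and Rule 2 from $t_0$ on, a walker makes a fresh pass through a given target $z$ at a given step $t\ge t_0+H$ with probability at least $p$.*

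*(b) In the assisted process, all targets are lit throughout $[t_0,t_0+H]$ with probability at least $q_0=\exp(-C\ln^3L)$.*

*Proof.* (a) Suppose the walker is in $B(z,b)$ at some time of $W=[t-H,t-H/2]$, and consider the first such time. By Lemma 3(a), with probability at least $c$ it reaches distance at most $r_v-D'$ in boundedly many steps, where $D'$ is a large constant. We have $He^{-kr_v}\to0$ and $H\gg r_v$. Lemma 6 therefore puts it in $B(z,D)$ at time $t-m_0(D)$ with probability at least $1/2$, for a large constant $D$. Lemma 3(b) then gives a fresh pass at $t$ with probability at least $c$.

It remains to bound the probability of being in $B(z,b)$ during $W$. Let $I=[t-H-5L^2,\ t-H/2-4L^2]$. By (B1), the walker is outside $Z$ at some time of $I$ with probability at least

$$c\min\{1,(L^2+H)e^{-k_+r_v}/b\}.$$

Let $s$ be the first such time. The interval $[s+3L^2,s+6L^2]$ contains at least $c\min(H,L^2)$ times of $W$. By Lemma 2(c), the walker then enters $B(z,b)$ during $W$ with probability at least $c\min(H/L^2,1)(\ln L)^{-4}$. The product of these bounds exceeds $p$.

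(b) Assign $\lceil\ln^2L\rceil$ agents to each target. Under every controller, each is within $d_1+1$ of its target at time $t_1$ with probability at least $L^{-C}$. To see this, let it leave $Z$ within $Cb$ steps, by (B1). Let it re-enter at its own target at time $t_1-\lceil5b\rceil$, by Lemma 2(c), and then apply Lemma 3(a). By Lemma 1, all the assigned agents succeed with probability at least $\exp(-C\ln^3L)$.

Given this event, each makes a fresh pass at any given $t\in[t_0,t_0+H]$ with probability at least $c$. For $t\le t_0+m_0(D)$ this is Lemma 3(b). For later times, apply Lemma 6 from $t_0$ and then Lemma 3(b). By Lemma 1, some target is dark during the interval with conditional probability at most $N_t(H+1)e^{-c\ln^2L}<1/2$. ∎

### 3. Proof of Theorems 2(ii) and 3(b)

Call a time *good* if every target receives at least $N_ap/2$ fresh passes at that step. At a good time all targets are lit. Put $T=\exp(L^\omega)$. By Lemmas 1 and 7(a), the assisted process has a time in $[t_0+H,T]$ that is not good with probability at most

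$$N_tTe^{-N_ap/8}\le1/T.$$

Say that the true process *ignites* if all targets are lit throughout $[t_0,t_0+H]$. By the coupling, ignition has probability at least $q_0$ from any state. Ignition followed by a time in $[t_0+H,T]$ that is not good has probability at most $1/T$.

Now cut the true process into cycles, restarting the clock for each. A cycle ends at $t_0+H$ if it does not ignite. Otherwise it ends at the first time from then on that is not good, or at $T$ if that comes earlier. Each cycle contains at most $t_0+H+1$ times that are not good. It lasts $T$ steps with conditional probability at least $q_0/2$. By (A2), the long-time fraction of times that are not good is at most

$$\frac{2(t_0+H+1)}{q_0T}\longrightarrow0.$$

Thus the targets are almost always lit and $\eta\ge p/4$. Letting $k_\pm\to\kappa$ and using Theorem 1 proves Theorem 2(ii). In the competitive case, each target is collected every $\tau$ steps throughout a run of good times, which gives the resource limit.

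With probability tending to one, one of the first $L/q_0$ cycles ignites. The probability that any of them ignites and then fails before $T$ is at most $L/(q_0T)\to0$. This proves Theorem 3(b). ∎

### 4. Proof of Theorem 2(iii)

Choose $k_-$ with $k_-\alpha>1$, so that $H\ge L^{2+c}$. In any stretch of $7L^2$ steps, a walker reaches $d\le r_v-\sqrt{r_v}$ with conditional probability at least $L^{-o(1)}$. This follows from Lemma 2(c) and Lemma 3(a) with $n=O(\sqrt{r_v})$. For $t\ge t_0+H$, it therefore does so during $[t-H,t-H/2]$ with probability $1-o(1)$. Lemma 6 gives, uniformly over controllers,

$$\mathbb P(d(X_t)\ge y)\le Ce^{-ky}+o(1).$$

The same estimate at time $t-m_0(D)$, together with Lemma 3(b), gives a fresh pass through some target at $t$ with probability at least $c$.

Add two requirements to the definition of a good time. There must be at least $cN_a/2$ fresh passes in total. The fraction of agents with $d\ge y$ must exceed the displayed bound by at most $N_a^{-1/4}$. By Lemma 1 and Hoeffding's bound, these fail with probability at most $\exp(-c\sqrt{N_a})$. The cycle argument applies after decreasing $\omega$, and proves (iii). ∎

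## Appendix D: The dispersed state

Here we assume only that agents turn whenever $v\ne2$, so that they obey Rule 1. Fix a small $\varepsilon>0$ and put $M=L^\varepsilon$. An agent is *near* if $d\le2M$. A *visit* is a maximal run of consecutive times spent in $Z$.

### 1. Small groups lose the target

**Lemma 8.** *Fix $K$. If fewer than $K$ agents are near at time $t$, some agent remains in $Z$ throughout $[t,t+M]$ with conditional probability at most $\exp[-M/(\ln L)^C]$.*

*Proof.* The agents that are not near cannot reach $Z$ in this interval, so we may ignore them. Divide the interval into blocks of length $2b^3$, and let $s$ be the start of a block.

Let $s_i\ge s$ be the first time in the block at which agent $i$ would be within $r+2$ of its target if it kept going straight. If all its turns are outward, it can be that close only during $[s_i,s_i+C]$. If no such $s_i$ exists, it never comes that close.

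There are fewer than $K$ of these intervals, and they are known at time $s$. We can therefore choose $s'$, with $\tau_R\le s'-s\le C$, such that $[s'-\tau_R,s']$ misses them all. With probability at least $c$, all turns up to $s'$ are outward. At time $s'$ nobody is then tagged, and everybody has $d>r+2$.

From $s'$ until the next collection, the agents perform independent free walks. By the logarithmic martingale, each reaches distance $\delta L$ before distance $r+1$ with probability at least $c/\ln L$. In that case it collects nothing during the block. A free walk stays in $Z$ for $b^3$ steps with probability at most $e^{-cb}\ll1/\ln L$.

Hence, with conditional probability at least $(c/\ln L)^K$, every agent is outside $Z$ at some time in the block. Iterating over the blocks proves the lemma. ∎

### 2. Large groups are rare

**Lemma 9.** *Let $1\le V\le L^{2-\varepsilon}$. Consider the event that a walker is near at time $t$ and that none of its visits within $[t-L^2,t]$ lasts longer than $V$. Under Rule 1, for every controller and every state at time $t-L^2$, this event has probability at most*

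$$q(V)=VM^2(\ln L)^C/L^2 .$$

*For $t<L^2$, the same bound holds for the window $[0,t]$ on average over a uniform initial position.*

*Proof.* By Lemma 2(b), each exit from $Z$ is the last in the window with probability at least $c(\ln L)^{-2}$. There are thus at most $m=(\ln L)^4$ visits, except with probability $e^{-c\ln^2L}$.

Starting from the position at the beginning of the window, concatenate the steps taken from points outside $Z$. Extend the sequence by independent steps. The result is a free walk $Y$, whatever the controller does.

Each omitted visit has a net displacement of at most $2b+1$. Hence $|X_t-Y_n|\le m(2b+1)\le M$ for some $n\in[L^2-mV,L^2]$. The event then requires $d(Y_n)\le3M$ for one of these $mV+1$ values of $n$. By Lemma 2(a), each has probability at most $CM^2/L^2$.

For $t<L^2$ the relevant values are $n\in[t-mV,t]$. With a uniform start, $Y_n$ is uniform for every $n$, and the same bound follows. ∎

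### 3. Proof of Theorem 2(i)

Choose $k>\kappa$ with $k\alpha<1-\nu$, and put $V=e^{kr_v}(\ln L)^3$. By (B1), a visit longer than $V$ occurs in a given window with probability at most $L^2e^{-c\ln^2L}$. For small $\varepsilon$,

$$N_aq(V)=L^{2(\nu+k\alpha-1+\varepsilon)+o(1)}\le L^{-c}.$$

By Lemmas 1 and 9, there is a constant $K$ such that, at any time $t\ge L^2$, at least $K$ agents are near with probability at most $L^{-3}$.

An agent in $Z$ at time $t+M$ has either stayed there throughout $[t,t+M]$ or entered during that interval. By Lemma 8, the first case has probability at most $2L^{-3}$. By Lemma 2(b) and (A2), its long-time rate of entries is at most $C(\ln L)^2/L^2$. It therefore spends a fraction at most $L^{-2+\varepsilon+o(1)}$ of its time in $Z$. Since $\varepsilon$ is arbitrary, $\eta\le\rho^{1-o(1)}$. The fraction of time during which any target is lit is at most $N_a\rho^{1-o(1)}\to0$.

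For the lower bound, consider any stretch of $8L^2$ steps. By (B1), Lemma 2(c) and Lemma 3(a), the agent leaves $Z$, re-enters, and reaches $d\le b-1$ within $7L^2+C$ steps with probability at least $(\ln L)^{-C}$.

While $d_1\le d\le b$, the process $\ln d$ is a supermartingale, because turning preserves its mean and continuing lowers it. The agent therefore reaches $d<d_1$ before leaving $Z$ with probability at least $c/(b\ln b)$. The visit lasts at most $V\ll L^2$ steps, except with probability $e^{-c\ln^2L}$. Lemma 3(b) then gives a collection with probability at least $c$. Thus $\eta\ge L^{-2}(\ln L)^{-C}$. ∎

### 4. Proof of Theorem 3(a)

Take $V=M$, and choose $\varepsilon$ so small that $N_aq(M)\le L^{-c}$. This is possible since $\nu<1$. Let $\sigma$ be the first time at which some agent has been in $Z$ throughout $[\sigma-M,\sigma]$.

By Lemmas 1 and 9, and the independence of the initial positions,

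$$\mathbb P(\sigma>t\text{ and at least }K\text{ agents are near at }t)\le L^{-cK}.$$

Together with Lemma 8, this gives

$$\mathbb P(\sigma=t+M)\le L^{-cK}+\exp[-M/(\ln L)^C].$$

Choose $K>A/c$ and sum both bounds over $t\le L^A$. With probability tending to one, $\sigma>L^A$ and fewer than $K$ agents are near at all these times. ∎
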